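\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\bC{\mathbb C}
\newcommand\St{\mathcal S}
\newcommand\Df{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\newcommand\ZBP{\mathcal{ZBP}_{\min}}

\title{Deformations of functions on surfaces with non-flat singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{surface, isotopy, flat function, solvable group, wreath product}
\subjclass[2020]{57S05, 58K05, 20E22}

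\begin{document}

\begin{abstract}
Let $f$ be a smooth real or circle valued function on a compact surface $M$, and $\St'(f,V)$ the group of $f$-preserving diffeomorphisms isotopic to the identity relative to an adapted submanifold $V$. S.~Maksymenko proved, for orientable $M$ and critical points modelled on homogeneous polynomials without multiple factors, that $\pi_0\St'(f,V)$ is a solvable Bieberbach group built from direct and wreath products. We prove this for every function whose critical points are isolated and not flat. No normal form and no finiteness of the Milnor number is assumed. The result also covers curves of critical points, and in particular all real analytic singularities. Non-flatness cannot be omitted: we construct a function on the $2$-disk with a single critical point for which the group is uncountable and contains a free group of rank two.
\end{abstract}

\maketitle

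\section{Introduction}

Let $M$ be a compact connected surface and $f:M\to P$ a smooth ($C^\infty$) map, where $P=\bR$ or $S^1$. For a closed set $V\subset M$ we write $\Df(M,V)$ for the group of diffeomorphisms fixed on $V$, with the $C^\infty$ topology, and put
\[
\St(f,V)=\{h\in\Df(M,V)\mid f\circ h=f\},\qquad \St'(f,V)=\St(f,V)\cap\Df_{\id}(M,V).
\]
The subscript $\id$ marks the identity path component, and an empty $V$ is omitted. A compact submanifold $V$ is \emph{$f$-adapted} if each of its components is a regular component of a level set, or a subsurface bounded by such curves.

We study the groups $\pi_0\St(f,V)$ and $\pi_0\St'(f,V)$ for the class $\EE(M,P)$ of maps satisfying three axioms.

\smallskip
\noindent\textbf{Axiom (B).} \emph{The map $f$ is locally constant on $\partial M$, and all its critical points are interior.}

\noindent\textbf{Axiom (NF).} \emph{The map $f$ is nowhere flat: at each point some derivative of positive order is non-zero.}

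\noindent\textbf{Axiom (I).} \emph{Near every point outside a finite set, $f=\mathrm{const}\pm y^j$ in suitable coordinates $(x,y)$, for some $j\ge1$ depending on the point.}

\begin{example}
Assume (B). The following maps belong to $\EE(M,P)$.

(a) Every map whose critical points are isolated and not flat. This includes all singularities of finite Milnor number, and also germs such as $x(x^2+y^2)^2$, $y^2+e^{-1/x^2}$ and $y^3+ye^{-1/x^2}$.

(b) Every non-constant map that is real analytic in some smooth chart at each point, for instance a Morse--Bott map. Indeed, the critical points near $z$ lie in the level of $z$, and the product of the distinct irreducible factors of $f-f(z)$ has at most an isolated singularity at $z$.
\end{example}

For Morse maps these groups were first studied by S.~Maksymenko \cite{M06}. His paper \cite{M20} treats the class $\mathcal F(M,P)\subset\EE(M,P)$ of maps whose singularities are smoothly equivalent to homogeneous polynomials without multiple factors. In the notation of \S\ref{s:alg} its main algebraic result reads as follows.

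\begin{theorem}[{\cite[\S5]{M20}}]\label{th:old}
Let $M\ne S^2,T^2$ be orientable, $f\in\mathcal F(M,P)$, and let $V$ be $f$-adapted, with $V\neq\varnothing$ or $\chi(M)<0$. Then $\pi_0\St'(f,V)\in\mathcal B$. In particular, this group is solvable and Bieberbach.
\end{theorem}

Most later work concerns other surfaces: the torus (B.~Feshchenko \cite{F19}), non-orientable surfaces (I.~Kuznietsova and S.~Maksymenko \cite{KM}), and the Klein bottle and orientable double covers (B.~Mazhar and S.~Maksymenko \cite{MM25,MM26}). The singularities there are still homogeneous. E.~Kudryavtseva \cite{K16} treated singularities of type $A_\mu$. Feshchenko \cite{F23} allowed critical circles and found the homotopy type of $\St_{\id}(f)$. The axiomatic approach of \cite{M10} postulates that $f$-preserving germs are essentially smooth shifts along a vector field with an isolated zero.

We prove Theorem~\ref{th:old} for all $f\in\EE(M,P)$, see Theorem~\ref{th:main}. The natural next statement, that it holds for all maps with isolated critical points, turns out to be false, see Theorem~\ref{th:flat}. The paper \cite{M20} also deduces the homotopy type of the orbit of $f$, using a fibration theorem for singularities of finite codimension. We make no claim about orbits.

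The passage from neighborhoods of critical levels to the whole surface (\S\ref{s:global}) follows the scheme of \cite{M20,M10b}. The new part is local (\S\ref{s:local}). A non-flat germ need not be determined by its Taylor series, and no useful vector field is attached to it in advance. We use the dynamics of the $f$-preserving diffeomorphism $h$ instead. It forces the derivatives of the direction of the level curves at a point $p$ to be bounded by powers of $1/|h(p)-p|$, and this is enough to construct an isotopy.

\section{Algebraic preliminaries}\label{s:alg}

We use the notation of \cite[\S2]{M20}. For a group $G$ and $m\ge1$ let $G\wr_m\bZ=G^m\rtimes\bZ$, where $\bZ$ shifts the coordinates cyclically. The class $\mathcal B$ consists of the groups obtained from the trivial group by finitely many direct products and operations $G\mapsto G\wr_m\bZ$. All of them are solvable and \emph{Bieberbach}, that is, finitely generated, torsion free and virtually abelian.

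For a short exact sequence $\mathbf q:A\hookrightarrow B\twoheadrightarrow C$ put
\[
\mathbf q\wr\mathbf z_m:\quad A^m\times m\bZ\hookrightarrow B\wr_m\bZ\twoheadrightarrow C\wr\bZ_m .
\]
The class $\ZBP$ consists of the sequences obtained from the trivial one by finitely many direct products and operations $\mathbf q\mapsto\mathbf q\wr\mathbf z_m$.

\section{The foliation of $f$ and the group $\Delta(f)$}

Let $f\in\EE(M,P)$, let $\Sigma_f$ be its critical set, and let $Z\subset\Sigma_f$ be the smallest exceptional set in Axiom (I). The level sets define a smooth foliation of $M\setminus Z$. A leaf either lies in $\Sigma_f$ or misses it. A leaf is called \emph{regular} if it is a circle missing $\Sigma_f$. In a chart centered at $z\in Z$ we normalize $f(z)=0$ and write $f_k$ for the first non-zero homogeneous term of the Taylor series.

\begin{lemma}
The map $f$ has finitely many critical values, and each level set contains finitely many leaves.
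\end{lemma}

\begin{proof}
The critical set and each level set meet $M\setminus Z$ in closed one-dimensional submanifolds. Their components are circles, or open arcs whose ends converge to points of $Z$. All but finitely many components lie in any given neighborhood of $Z$. On the arcs $f$ takes values in $f(Z)$.

Take a small disk about $z\in Z$ on which $\partial_y^kf\ne0$. A closed leaf in this disk surrounds $z$, by the Poincar\'e--Hopf theorem. So it meets the $y$-axis, which carries at most $k-1$ critical points. This proves the first claim.

A level with infinitely many leaves would contain arbitrarily small loops near some $z\in Z$. Inside them $f$ would have extreme values different from $f(z)$ and arbitrarily close to it, contrary to the first claim.
\end{proof}

Call $z\in Z$ \emph{round} if $f=\pm(x^2+y^2)^j$ in some chart at $z$, and \emph{rigid} otherwise. The next lemma replaces the framings of \cite[\S4]{M20}.

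\begin{lemma}\label{lm:rays}
If $z$ is rigid, then some non-empty finite set of rays in $T_zM$ is invariant under the differentials of all $f$-preserving germs at $z$.
\end{lemma}

\begin{proof}
The group $J$ of these differentials preserves $f_k$. If $f_k$ has real zeros other than $0$, take the rays on which it vanishes. Otherwise $J$ is bounded, and we may assume $J\subset \mathrm O(2)$. If $J$ is finite, take an orbit.

Suppose $J$ is infinite. It then contains a dense set of rotations, so after normalization $f_k=r^{2j}$, where $r^2=x^2+y^2$. Write $f=r^{2j}+f_d+O(r^{d+1})$, with $f_d$ a form of degree $d>2j$. If $h$ preserves $f$ and $A=Dh(0)$, then
\[
|h|^{2j}-r^{2j}=f_d-f_d\circ A+O(r^{d+1}).
\]
The left side equals $(|h|^2-r^2)(jr^{2j-2}+\cdots)$. Hence $r^{2j-2}$ divides $f_d-f_d\circ A$, for every rotation $A$ by density. Averaging over $A$ shows that $r^{2j-2}$ divides $f_d$. Therefore a coordinate change $\id+O(r^{d-2j+1})$ removes $f_d$. By induction and Borel's lemma we obtain $f=r^{2j}(1+u)$ with $u$ flat. In the coordinates $(1+u)^{1/2j}(x,y)$ the point $z$ is round, a contradiction.
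\end{proof}

Let $K$ be a component of a level set $f^{-1}(c)$ containing a rigid point. It is either a point or a finite graph with vertex set $K\cap Z$. Its \emph{atom} $N$ is the component of $f^{-1}[c-\eps,c+\eps]$ containing $K$. We use one small $\eps$ for all $K$. Then the atoms are disjoint, miss $\partial M$ and the frontier of $V$, and are permuted by $\St(f)$. Each component of $N\setminus K$ is an annulus fibered by regular leaves. If $K$ is not a point, each of these annuli is adjacent to an edge, because $N\setminus Z$ is connected.

Suppose now that $M$ is oriented. Every closed leaf has a product neighborhood, since its holonomy preserves $f$ and the orientation. The closures of the components of the complement of the atoms will be called \emph{trivial pieces}. A trivial piece with boundary is either an annulus fibered by leaves or a disk fibered by circles around one round point. In particular, atoms exist if $\chi(M)<0$.

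For an atom $N$ let $\St_0(N)$ consist of the orientation preserving $h\in\St(f|_N)$ which preserve every edge of $K$ with its direction or, if $K$ is a point, every ray from Lemma~\ref{lm:rays}. This subgroup has finite index and is a union of path components. We note two facts.

\begin{enumerate}
\item[(S1)] An orientation preserving $h\in\St(f|_N)$ that preserves one directed edge (one ray, if $K$ is a point) lies in $\St_0(N)$. Indeed, $h$ preserves the cyclic orders at the vertices, and $K$ is connected.
\item[(S2)] If $h\in\St_0(N)$ and $z\in K\cap Z$, then $Dh(z)$ has positive eigenvalues. Indeed, the limit directions of an end of an edge at $z$ form a connected subset of $\{f_k=0\}$, hence one ray. So in all cases $Dh(z)$ preserves a ray and the orientation.
\end{enumerate}

Let $\Delta(f)$ be the normal subgroup of those $h\in\St(f)$ which preserve the orientation and every directed leaf, and restrict to an element of $\St_0(N)$ on every atom $N$. This is the definition of \cite[\S4]{M20}, with directed leaves in place of components of level sets. Put $\Delta'(f,V)=\Delta(f)\cap\St'(f,V)$. With $\mathbf G'(f,V)$ denoting the quotient, we get the sequence
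\[
\mathbf b'(f,V):\quad \pi_0\Delta'(f,V)\hookrightarrow\pi_0\St'(f,V)\twoheadrightarrow\mathbf G'(f,V).
\]

\section{Main results}

\begin{theorem}[Atoms]\label{th:atom}
Let $M$ be oriented, $f\in\EE(M,P)$, and $N$ an atom. Then $\St_{\id}(f|_N)=\St_0(N)$. In particular, $\pi_0\St(f|_N)$ is finite.
\end{theorem}

\begin{theorem}[Non-flat singularities]\label{th:main}
Let $M$ be any compact connected surface, $f\in\EE(M,P)$, and $V$ an $f$-adapted submanifold.
\begin{enumerate}
\item The group $\pi_0\St(f,V)$ is finitely generated and virtually abelian.
\item If $V\ne\varnothing$ or $\chi(M)<0$, then $\pi_0\St'(f,V)$ is a solvable Bieberbach group.
\item If in addition $M$ is orientable, then $\mathbf b'(f,V)\in\ZBP$, and so $\pi_0\St'(f,V)\in\mathcal B$.
\end{enumerate}
\end{theorem}

The sequence in (3) is computed recursively by \eqref{eq:wreath} and \eqref{eq:product} below.

\begin{theorem}[One flat critical point]\label{th:flat}
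There is a smooth $f:D^2\to\bR$ satisfying {\rm(B)}, with exactly one critical point, such that $\pi_0\St'(f,\partial D^2)$ is uncountable and contains a free group of rank two.
\end{theorem}

\begin{remark}
Axiom (I) cannot be omitted either. Take $f=y^2+g(x)$ on a large sublevel disk, where $g=x^2$ for large $|x|$. Choose disjoint intervals converging to a point. On the $n$-th interval let $g$ have a very shallow symmetric well that splits into two symmetric wells, each of which splits again, and so on $n$ times. The half-turn about the center of a well, extended by a half-twist along regular level curves, preserves $f$. These maps act on the $2^n$ minima as the $n$-fold wreath product of $\bZ_2$, which has derived length $n$. Isotopies in $\St(f)$ fix the minima, so $\pi_0\St'(f,\partial D^2)$ is not solvable.
\end{remark}

\section{Shifts along leaves}\label{s:shifts}

Let $M$ be oriented, $R$ a connected $f$-adapted subsurface, and let $h\in\St(f|_R)$ preserve the orientation. We assume that each atom lies in $R$ or misses its interior. A \emph{drift} of $h$ assigns to each $p\in R\setminus Z$ a path $\gamma_p$ from $p$ to $h(p)$ in the leaf of $p$. The paths are taken up to homotopy in the leaf, and must locally be representable by a continuous family, hence also by a smooth one. A drift is \emph{trivial} on a set if its paths there are null-homotopic in their leaves.

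\begin{enumerate}
\item[(D1)] Two drifts that agree at one point coincide, since the number of turns by which they differ is locally constant.
\item[(D2)] The tracks $t\mapsto h_t(p)$ of a path in $\St(f|_R)$ from $\id$ to $h$ form a drift.
\item[(D3)] If $h$ preserves a trivial piece and one of its boundary circles, then it preserves all directed leaves of the piece. Indeed, it acts on the interval of leaves by an increasing map with finite orbits. Any drift over that circle then extends uniquely to the piece.
\end{enumerate}

\begin{lemma}\label{lm:canon}
Every $h\in\St_0(N)$ has a distinguished drift, called \emph{canonical}. If $K$ is not a point, it is the only drift. If $K=\{z\}$, it is the one for which $\gamma_p$ is homotopic in $N\setminus\{z\}$ to the chord $[p,h(p)]$ for $p$ near $z$. The tracks of any path in $\St(f|_N)$ from $\id$ to $h$ give the canonical drift.
\end{lemma}

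\begin{proof}
On each annulus of $N\setminus K$ the map $h$ preserves the directed leaves, so its drifts there correspond to its lifts to the universal cover.

Let $K=\{z\}$. By (S2) the chords miss $z$ for $p\neq z$ near $z$, and so they select a lift. They miss $z$ uniformly along a path $h_t$, which gives the last claim.

Let $K$ be a graph. Join each point of an edge to its image inside the edge. Since $h$ preserves the sides of the edge and $f$ is injective on short half-transversals, these paths continue to a drift near the edge. We must check that two sides adjacent to one annulus select the same lift. On a leaf close to $K$ they give two disjoint arcs, from $p$ to $h(p)$ and from $p'$ to $h(p')$. View the leaf as $\bR/\bZ$, and let $\tilde h$ be the lift given by the first arc. The second arc lifts into the interval between $\max(p,\tilde hp)$ and $\min(p,\tilde hp)+1$. Its end point and $\tilde hp'$ both lie in $(\tilde hp,\tilde hp+1)$, so they are equal. Uniqueness and the last claim follow from (D1).
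\end{proof}

A drift on $R$ is \emph{admissible} if $h|_N\in\St_0(N)$ for every atom $N\subset R$ and the drift is canonical on $N$.

Fix an area form $\omega$ which is $\pm dx\wedge dy$ in a round chart at each round point. Define the Hamiltonian field $F$ by $\iota_F\omega=df$. Given a drift and $p\in R\setminus\Sigma_f$, let $\alpha(p)$ be the time that the flow $F^t$ spends along $\gamma_p$, and put
\[
W=\alpha F .
\]
Let $\theta$ be a primitive of $\omega$ on an atom or on a saturated annulus, and put $\sigma(p)=\int_{\gamma_p}\theta$. This function is smooth off $Z$. Cartan's formula for the homotopy $(t,p)\mapsto F^{t\alpha(p)}(p)$, which preserves $f$, gives
\begin{equation}\label{eq:cartan}
\iota_W\omega=\alpha\,df=h^*\theta-\theta-d\sigma .
\end{equation}
Hence $W$ extends smoothly to $R\setminus Z$. Differentiating \eqref{eq:cartan} gives $h^*\omega=(1+F\alpha)\,\omega$.

\begin{theorem}\label{th:smooth}
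For an admissible drift the field $W$ extends smoothly to all of $R$.
\end{theorem}

The proof is in \S\ref{s:local}. The function $\alpha$ itself may be unbounded.

\begin{corollary}\label{cor:crit}
Let $V$ be $f$-adapted.
\begin{enumerate}
\item If $V\subset R$, then $h\in\St_{\id}(f|_R,V)$ if and only if $h$ has an admissible drift trivial on $V$.
\item If $h\in\St(f,V)$ and $h|_R$ has an admissible drift trivial on $V\cap R$, then $h$ can be deformed in $\St(f,V)$ to a map fixed near $R$, by a deformation supported near $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in (1) follows from (D2) and Lemma~\ref{lm:canon}. For sufficiency we use Moser's method \cite{Mo}. Put $j=h^*\omega/\omega>0$, and let $\phi_t$, $t\in[0,1]$, be the isotopy generated by the smooth field $-W/(1-t+tj)$. It preserves $f$ and is fixed on $V$. On an orbit of $F$ with time coordinate $s$ it satisfies $\dot s=-\alpha(s)/(1+t\alpha'(s))$, so $s+t\alpha(s)$ is constant. Hence $h\circ\phi_1=\id$ on the dense set $R\setminus\Sigma_f$, and therefore on $R$.

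For (2), extend the drift to a slightly larger subsurface, and cut off the generating field outside a saturated neighborhood of $R$.
\end{proof}

Theorem~\ref{th:atom} is the case $R=N$, $V=\varnothing$ of (1).

\section{Proof of Theorem~\ref{th:smooth}}\label{s:local}

Near a round point, $W$ is the rotation field multiplied by the angle swept by $\gamma_p$. Composing $h$ with a rotation, or changing the drift, adds a constant to this angle. So at a round point we may assume that $Dh=\id$ and that the drift is given by chords, and we take a small round disk for $N$.

Thus in all cases we have a point $z=0\in K\cap Z$ with $f(0)=0$, the matrix $Dh(0)$ has positive eigenvalues, and the drift on $N$ is as in Lemma~\ref{lm:canon}. A smooth function on a punctured disk extends smoothly if each of its derivatives is bounded near the puncture. By \eqref{eq:cartan} it therefore suffices to prove that \emph{each derivative of $\sigma$ is bounded near $0$.}

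Let $k$ be the order of $f$ at $0$. Choose coordinates and a closed disk $U\subset N$ about $0$, with $U\cap Z=\{0\}$, on which $\partial_x^kf$ and $\partial_y^kf$ do not vanish. A horizontal or vertical line meets a level set in at most $k$ points of $U$. So the part of a regular leaf lying in $U$ has length at most $2k\operatorname{diam}U$. Put
\[
\Lambda=2k\operatorname{diam}U+2,\qquad \delta(p)=|h(p)-p|,\qquad |u|_{l,p}=\max_{j\le l}|D^ju(p)| .
\]
Note that $\delta(h(p))\asymp\delta(p)$. Identify $\bR^2$ with $\bC$, and record the line spanned by a non-zero vector $X$ by $[X]=X/\bar X$. Let $\nu=[T]$, where $T$ is a local unit tangent field of the foliation. The function $\nu$ is smooth on $U\setminus\{0\}$.

We work in a small disk $D_r$ of radius $r$ about $0$. Constants $C$ and implied constants may depend on $f$, $h$ and the integers $l,d$ below. They do not depend on points, nor on $r$ unless written $C_r$. \emph{Exponents denoted by $c$ never depend on $d$.}

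\medskip\noindent\textbf{Three auxiliary lemmas.}
The first is a variant of the classical formal embedding of a map in a flow. Compare the interpolating vector fields of V.~Gelfreich and A.~Vieiro \cite{GV} for maps close to the identity.

\begin{lemma}\label{lm:interp}
Fix $d\ge3$. For $q$ close enough to $0$ put $A=Dh(q)$, $v=h(q)-q$, $\delta=|v|$ and $E(q)=\frac{\log A}{A-1}v$. There is a polynomial vector field $Y=Y_q$, with degree and coefficients bounded uniformly in $q$, such that for $|p-q|=O(\delta)$ and $j\le d$
\[
Y(p)=E(q)+(\log A)(p-q)+O(\delta^2),\qquad |Yf|_{j,p}+|Y^1-h|_{j,p}\le C\delta^{d-j}.
\]
Here $Y^t$ is the flow of $Y$. In particular, if $\delta>0$, then $|Y(q)|\asymp\delta$ and $|[Y]|_{l,q}\le C\delta^{-l}$.
\end{lemma}

\begin{proof}
We make the displacement a variable. Let $H(w,u)=(h(q+w)-h(q)+u,\,u)$. This germ fixes $0\in\bR^4$, and on the plane $u=v$ it is $h$ in the coordinate $w=p-q$. It induces an automorphism $H^*$ of $\bR[w,u]/\mathfrak m^d$, where $\mathfrak m$ is the ideal of the origin.

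The eigenvalues of $H^*$ are products of fewer than $d$ eigenvalues of $A$. For $q$ near $0$ they lie in a fixed compact subset of the right half-plane. There the principal logarithm satisfies $\log\mu\mu'=\log\mu+\log\mu'$. Since the semisimple and unipotent parts of $H^*$ are automorphisms, $\log H^*$ is a derivation. It is real, bounded in $q$, preserves $\mathfrak m$ and annihilates $u$. So it is given by a polynomial field $\mathcal Y(w,u)\partial_w$ whose time one map has the same $(d-1)$-jet as $H$. The linear part of $\mathcal Y$ is $(\log A)w+\frac{\log A}{A-1}u$. Put $Y(q+w)=\mathcal Y(w,v)$. Taylor's formula gives all the claims except the estimate of $Yf$.

By Hermite interpolation at the eigenvalues, $\log H^*=\sum_i c_i(H^*)^i$, with a bounded number of bounded coefficients. Since $1$ is an eigenvalue, $\sum c_i=0$. Let $\tilde f(w,u)=f(q+w)$. The function $\mathcal Y\tilde f-\sum c_i\,\tilde f\circ H^i$ has bounded derivatives and vanishes to order $d$ at the origin. On the plane $u=v$ the sum is $(\sum c_i)f=0$, and the estimate follows.
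\end{proof}

\begin{lemma}\label{lm:compare}
Given $l$, put $L=l+k$. There are $\kappa,c,C>0$ with the following property. Let $b\geq1$, and let $X,X'$ be vector fields near $p\in U$ satisfying $|X|_{L,p}\le b$, $|X(p)|\ge1/b$, $|Xf|_{L,p}\le\beta$, and the same for $X'$. Then
\[
\bigl|[X]-[X']\bigr|_{l,p}\le Cb^c\beta^\kappa .
\]
\end{lemma}

\begin{proof}
Let $u=X_1X_2'-X_2X_1'$. Then $[X]-[X']=-2iu/(\bar X\bar X')$ and $uf_y=X_1\cdot X'f-X_1'\cdot Xf$. Consider the compact semialgebraic set of pairs of $L$-jets $(u,g)$ with $|u|_L\le1$, $|g|_L\le C$ and $|\partial_y^{k-1}g|\ge1/C$. Orders of vanishing add, so on this set $|ug|_L=0$ implies $|u|_l=0$. The \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} then gives $|u|_l\le C|ug|_L^\kappa$ for some $\kappa>0$. Apply this to $u/(Cb^2)$ and $g=f_y$.
\end{proof}

\begin{lemma}\label{lm:onedim}
There is $a_0=a_0(k)$ with the following property. Let $b\ge2$ and $n\le b$. Let $g_0,\dots,g_n$ and $\varphi_0,\dots,\varphi_{n-1}$ be polynomials of degree at most $k$, vanishing at $0$, with coefficients bounded by $b$. Suppose that each $g_i$ has a coefficient of modulus at least $1/b$, and that the coefficients of $g_{i+1}\circ\varphi_i-g_i$ in degrees at most $k$ are bounded by $b^{-a_0}$. Then $\prod_i|\varphi_i'(0)|\le b^{a_0}$.
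\end{lemma}

\begin{proof}
Put $\rho=b^{-a_0/k}$. For some $c=c(k)$ we have $|g_{i+1}\circ\varphi_i-g_i|\le b^c\rho^{k+1}$ on the complex disk $|w|\le\rho$. Choose a circle $|w|=\rho_i\in[\rho/2,\rho]$ at distance at least $\rho/(4k+4)$ from the roots of $g_i$. On it $|g_i|$ is comparable with its maximum on the disk, so $|g_i|\ge b^{-c}\rho^k$ there, after increasing $c$.

Let $G_i=\varphi_{i-1}\circ\dots\circ\varphi_0$ and $\Omega=\{|w|<\rho^{k+1}\}$. If $|G_j|\le\rho$ on $\Omega$ for all $j<i$, then on $\Omega$
\[
|g_i\circ G_i|\le(kb+b^{c+1})\rho^{k+1}<b^{-c}\rho^k ,
\]
provided $a_0$ is large. The connected set $G_i(\Omega)$ contains $0$ and misses the circle $|w|=\rho_i$, so $|G_i|\le\rho$ on $\Omega$. By induction this holds for $i=n$, and the Schwarz lemma gives $|G_n'(0)|\le\rho^{-k}$.
\end{proof}

\noindent\textbf{Growth of derivatives along orbits.}
A \emph{chain} is an orbit segment $p_0,\dots,p_n$ of $h$ in $D_r$ with $\delta_i:=\delta(p_i)>0$ and $\sum\delta_i\le\Lambda$.

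\begin{lemma}\label{lm:chain}
There is $a=a(k)$ such that the following holds for each $l\ge k$, each sufficiently large $d$, and all $r$ small enough in terms of $l,d$. Given a chain, let $\eps=\delta_m=\min_i\delta_i$, and let $X_i=(h^{i-m})_*Y_{p_m}$, a germ of a vector field at $p_i$. Then for all $i,j$
\[
\mathrm{(i)}\ \ \|Dh^{j-i}(p_i)\|\le\eps^{-a},\qquad\qquad
\mathrm{(ii)}\ \ \bigl|[X_i]-[Y_{p_i}]\bigr|_{l,p_i}\le\delta_i .
\]
\end{lemma}

\begin{proof}
The value of $a$ is fixed in Step 4. We use induction on $n$, the case $n=0$ being trivial. Put $L=l+k$.

\emph{Step 1: rough bounds.} Consider a subchain, possibly the whole chain, whose displacements are at least $\eps'$. It has at most $\Lambda/\eps'$ points. Removing one end and using the inductive hypothesis, we get $\|Dh^{j-i}(p_i)\|\le C\eps'^{-a}$ on it.

By the chain rule, a derivative of $h^{j-i}$ of order $s\geq2$ is a sum of $|j-i|$ terms. Each term is the first derivative of an iterate, applied to a polynomial with bounded coefficients in derivatives of iterates of order less than $s$. Hence all derivatives of order at most $L+1$ are bounded by $C\eps'^{-c}$. For $X=(h^{i-j})_*Y_{p_j}$ we have $Xf=(Y_{p_j}f)\circ h^{j-i}$. Therefore
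\begin{equation}\label{eq:rough}
|X|_{L,p_i}+|X(p_i)|^{-1}\le C\eps'^{-c},\qquad |Xf|_{L,p_i}\le C\eps'^{-c}\delta_j^{\,d}.
\end{equation}

\emph{Step 2: proof of} (ii). Go from $i$ towards $m$. Put $m_0=i$. While $m_t\neq m$, let $m_{t+1}$ be the next index at which the displacement is at most $\delta_{m_t}/2$, or $m$ if there is none. Then $\delta_{m_{t+1}}\le\delta_{m_t}$, and all displacements between $i$ and $m_{t+1}$ are at least $\delta_{m_t}/C$.

Transport $Y_{p_{m_t}}$ and $Y_{p_{m_{t+1}}}$ to $p_i$. By \eqref{eq:rough} and Lemma~\ref{lm:compare}, the $l$-jets of their directions differ by at most $C\delta_{m_t}^{\kappa d-c}$. For large $d$ this is at most $C\delta_{m_t}^2$. Summing over $t$ gives $C\delta_i^2$, which is at most $\delta_i$ for small $r$.

\emph{Step 3: the tangential direction.} We have $h_*X_i=X_{i+1}$. Choose orthonormal frames $(e_i,e_i')$ at $p_i$ with $e_i$ parallel to $X_i(p_i)$. In these frames $Dh(p_i)$ is triangular, with diagonal entries $\lambda_i,\mu_i$. Taylor's formula gives $E(p_{i+1})=Dh(p_i)E(p_i)+O(\delta_i^2)$. By (ii), the angle between the lines of $e_i$ and $E(p_i)$ is $O(\delta_i)$. Hence
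\[
|\lambda_i|=\frac{|E(p_{i+1})|}{|E(p_i)|}\,\bigl(1+O(\delta_i)\bigr).
\]
Since $\sum\delta_i\le\Lambda$, every product of consecutive $|\lambda_i|$ lies between $\eps/C$ and $C/\eps$.

\emph{Step 4: the transverse direction.} Let $w_i$ be the local first integral of $X_i$ with $w_i(p_i+te_i')=t$. Put
\[
g_i(t)=f(p_i+te_i')-f(p_i),\qquad \varphi_i(t)=w_{i+1}\bigl(h(p_i+te_i')\bigr),
\]
so that $\varphi_i'(0)=\mu_i$. By (ii), $|[X_i]|_{k,p_i}\le C\eps^{-k}$. The equation $X_iw_i=0$ involves only the direction of $X_i$. Hence the $k$-jets of $w_i$ and $\varphi_i$ are bounded by $C\eps^{-c_1}$, where \emph{$c_1$ depends only on $k$}, and not on $a$.

The function $R_i=f-f(p_i)-g_i\circ w_i$ vanishes on the line $p_i+\bR e_i'$ and satisfies $X_iR_i=X_if$. So \eqref{eq:rough} gives $|R_i|_{k,p_i}\le C\eps^{d-c}$. This has two consequences. First, the $k$-jet of
\[
g_i(t)-g_{i+1}(\varphi_i(t))=R_{i+1}\bigl(h(p_i+te_i')\bigr)
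\]
is $O(\eps^{d-c})$. Second, since $|\partial_y^kf|\ge1/C$, the $k$-jet of $g_i$ has norm at least $\eps^{kc_1}/C$.

For large $d$ and small $r$, Lemma~\ref{lm:onedim} therefore applies to the Taylor polynomials of $g_i,\varphi_i$ along any subchain, with $b=\eps^{-kc_1-2}$. The same argument applies to $h^{-1}$. So every product of consecutive $|\mu_i|$ lies between $b^{-a_0}$ and $b^{a_0}$.

In a product of our triangular matrices, or of their inverses, the off-diagonal entry is a sum of at most $\Lambda/\eps$ terms, each bounded by $C\eps^{-1}b^{a_0}$. Thus $\|Dh^{j-i}(p_i)\|\le C\eps^{-2}b^{a_0}$. For small $r$ this gives (i) with $a=3+a_0(kc_1+2)$. No condition on $d$ or $r$ involved $n$, so the induction is complete.
\end{proof}

\noindent\textbf{Reference points.}
Represent each $\gamma_p$ by a monotone path. On every regular leaf close to $K$ we choose a point $o$ as follows.

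If $K$ is a graph, each annulus of $N\setminus K$ is adjacent to an edge, and we take $o$ on a fixed transversal to that edge. Then $\gamma_o$ is close to a compact arc of the edge, so it misses a fixed neighborhood of $0$.

If $K=\{0\}$, take $o=te$, where $e$ is a fixed vector with $f_k(e)\ne0$ and $t>0$. Let $A=Dh(0)$. After rescaling by $1/t$, the maps $t^{-k}f$ and $h$ converge to $f_k$ and $A$ as $t\to0$. Since $A$ has positive eigenvalues and preserves $f_k$, so does $A^s$. Thus $\{A^se\}_{0\le s\le1}$ is a path in a regular level of $f_k$, homotopic to its chord in $\bR^2\setminus\{0\}$. It follows that $t^{-1}\gamma_o$ lies close to this path. Hence $|df(q)|\ge|q|^{k-1}/C\ge\delta(q)^{k-1}/C$ for $q\in\gamma_o$.

In both cases the drift defines an increasing lift of $h$ on the universal cover of the leaf. Therefore
\begin{equation}\label{eq:pass}
\text{if $\gamma_p$ passes through $o$, then $h(p)\in\gamma_o$.}
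\end{equation}

\begin{proposition}\label{pr:nu}
For every $l\ge k$ we have $|\nu|_{l,p}\le C\delta(p)^{-l}$ at all $p$ near $0$ with $\delta(p)>0$.
\end{proposition}

\begin{proof}
Take a large $d$ and fix $r$ as in Lemma~\ref{lm:chain}. By continuity we may assume that $p\in D_r$ lies on a regular leaf. Follow the orbit $p_i=h^i(p)$ up to the first $n$ for which
\[
h(p_n)\notin D_r,\qquad\text{or}\qquad p_n\in\gamma_o,\qquad\text{or}\qquad\delta(p_n)\le|df(p_n)| .
\]
Such an $n$ exists. Indeed, if the first two events never occur, then by \eqref{eq:pass} the lifted orbit is monotone and bounded. So $\delta(p_i)\to0$, while $|df|$ is bounded below on the leaf.

By \eqref{eq:pass} the consecutive arcs $\gamma_{p_i}$, $i\le n-2$, miss $o$, so they do not overlap. Each has length at least $\delta(p_i)$ inside $U$. Hence $p_0,\dots,p_n$ is a chain.

Put $L=l+k$. In all three events $|\nu|_{L,p_n}\le C_r\delta(p_n)^{-kL}$. In the first this holds because $|p_n|\ge r/C$. In the other two it follows from $|\nu|_{L}\le C|df|^{-L}$.

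Transport $T$ from $p_n$ to $p$ by $h^{-n}$. The resulting field annihilates $f$, has direction $\nu$, and by Step 1 satisfies the first bound in \eqref{eq:rough}, with $\eps'=\eps$ and a constant $C_r$. Lemma~\ref{lm:compare} gives $|\nu-[X_0]|_{l,p}\le C_r\eps^{\kappa d-c}\le C_r$, as $d$ is large. Now use Lemma~\ref{lm:chain}(ii) and $|[Y_p]|_{l,p}\le C\delta(p)^{-l}$.
\end{proof}

\noindent\textbf{End of the proof.}
Fix $l$ and take $d$ large. Let $p$ be a point of a regular leaf, close to $0$, with $\delta=\delta(p)>0$. Put $Y=Y_p$, $A=Dh(p)$ and $v=h(p)-p$. We reconstruct the drift near $p$ from $Y$.

By Lemma~\ref{lm:interp}, $Y^t(p)=p+\frac{A^t-1}{A-1}v+O(\delta^2)$. For $s,t\in[0,1]$ and $x=(1-s)Y^t(p)+s(p+tv)$ we get
\[
h(x)-x=\bigl((1-s)A^t+s(1-t+tA)\bigr)v+O(\delta^2).
\]
For $A=Dh(0)$ the matrix in brackets has positive eigenvalues. Hence $\delta(x)\asymp\delta$, and in particular $|x|\ge\delta/C$. So the arc $\{Y^t(p)\}_{0\le t\le1}$ deforms to the chord away from $0$. Moreover, it has a neighborhood $\Omega$ of width $\delta/C$ on which both $\delta(\cdot)$ and $|Y|$ are comparable with $\delta$.

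By Proposition~\ref{pr:nu} and Lemmas~\ref{lm:interp} and \ref{lm:compare}, $\nu-[Y]=O(\delta^{\kappa d-c})$ in $C^{l+1}(\Omega)$. Let $\hat Y=(Y+\nu\bar Y)/2$ be the orthogonal projection of $Y$ onto the leaves. Then $\hat Y-Y=(\nu-[Y])\bar Y/2$ obeys the same estimate. So $\hat Y$ is bounded in $C^{l+1}(\Omega)$, and
\begin{equation}\label{eq:close}
|\hat Y^1-h|_{l+1,p}\le C\delta^{\kappa d-c}.
\end{equation}

By Proposition~\ref{pr:nu}, a ball of radius $\delta^c$ about $h(p)$ carries a foliation chart $(s,w)$, with plaques $w=\mathrm{const}$, such that the derivatives of the chart and its inverse up to order $l+1$ are $O(\delta^{-c})$. In this chart $f=g(w)$.

We claim that $\hat Y^1(p)$ and $h(p)$ lie on one plaque. Both maps preserve $f$, so $g$ takes the value $f(p)$ at both $w$-coordinates. By \eqref{eq:close}, $g'$ has the same sign at both. If these coordinates differed, $g$ would have between them one critical value above $f(p)$ and one below. This is impossible, because $0$ is the only critical value of $f$ on $N$. The claim follows, and it persists for points $x$ near $p$.

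Let $\gamma_x'$ be the $\hat Y$-trajectory from $x$ to $\hat Y^1(x)$, followed by the segment of the plaque ending at $h(x)$. Then $\gamma_p'$ is homotopic to $\gamma_p$ in the leaf. If $K$ is a graph, this is because both paths miss $o$, by \eqref{eq:pass}. If $K$ is a point, both are homotopic to the chord in $N\setminus\{0\}$, where the leaf is essential. Consequently, for $x$ near $p$,
\[
\sigma(x)=\int_0^1\theta(\hat Y)\bigl(\hat Y^t(x)\bigr)\,dt+\int_{\hat Y^1(x)}^{h(x)}\theta .
\]
The $l$-jet at $p$ of the first term is bounded. That of the second term is $O(\delta^{\kappa d-c})$, by \eqref{eq:close} and the bounds on the chart. Hence $|\sigma|_{l,p}\le C$.

If $p$ is a fixed point on a regular leaf near $0$, the same comparison with the constant path shows that $\gamma_p$ is trivial. So $\sigma=0$ on the interior of the fixed point set. Thus $|\sigma|_{l}\le C$ on a dense subset of a punctured neighborhood of $0$, and hence on all of it. \qed

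\section{Proof of Theorem~\ref{th:main}}\label{s:global}

Assume first that $M$ is oriented. By Corollary~\ref{cor:crit}(2), every class in $\pi_0\St(f,V)$ has a representative fixed near $V$. Cut $M$ along $V$ and discard the interior of $V$. By Corollary~\ref{cor:crit}(1), the group $\pi_0\St(f,V)$ is the product of the corresponding groups of the resulting surfaces. The same holds for $\mathbf b'(f,V)$, since isotopies fixed on a boundary circle can be straightened in a collar. So we may assume $V\subset\partial M$.

We shall use the following count twice. Suppose that $h$ preserves the orientation and an atom $N$ whose core $K$ is a graph, and that $h|_N\notin\St_0(N)$. By (S1), every invariant edge is reversed. So on any invariant complex obtained from $K$ by capping off some boundary circles of $N$,
\begin{equation}\label{eq:lef}
\text{the Lefschetz number of $h$ equals the number of invariant cells.}
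\end{equation}

\medskip\noindent\textbf{Disks and annuli.}
Let $Q$ be a disk or an annulus with a chosen boundary circle $\partial_0Q$. The group $\Df(Q,\partial_0Q)$ is connected \cite{Sm,ES}. So $B(Q):=\pi_0\St(f|_Q,\partial_0Q)$ is the middle group of $\mathbf b(Q):=\mathbf b'(f|_Q,\partial_0Q)$. We prove that $\mathbf b(Q)\in\ZBP$ by induction on the number of atoms. If there are none, then $B(Q)=1$ by (D3) and Corollary~\ref{cor:crit}.

Otherwise a trivial annulus $X$ joins $\partial_0Q$ to an atom $N$. Put $R=X\cup N$. The components $Q_i$ of $\overline{Q\setminus R}$ are disks or annuli, each attached along one circle $\partial_0Q_i$. Let $\tau$ be an $f$-preserving Dehn twist in a thin collar of $\partial_0Q$. It is central in $B(Q)$.

Consider the annulus of $R\setminus K$ containing $\partial_0Q$. The sides of edges adjacent to it (the rays, if $K$ is a point) lift to a copy of the ordered set $\bZ$ in its universal cover. The lift of $h$ fixed over $\partial_0Q$ shifts this set, and $\tau$ gives a non-zero shift. Dividing by a generator of the group of shifts, we get an epimorphism $\eta:B(Q)\to\bZ$ with $m:=\eta(\tau)\ge1$.

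By (S1), $h|_N\in\St_0(N)$ exactly when $m$ divides $\eta(h)$. In that case the canonical drift, extended over $X$, makes $\pm\eta(h)/m$ turns along $\partial_0Q$. So by Corollary~\ref{cor:crit}(2) the classes in $\ker\eta$ are those represented by maps fixed near $R$. By (D1), a drift of such a map that is trivial on $\partial_0Q$ is trivial on $R$. Corollary~\ref{cor:crit}(1) now gives $\ker\eta=\prod_iB(Q_i)$.

The group $\bZ_m$ permutes the $Q_i$. If $K$ is a point, there are no $Q_i$. Otherwise cap off $N$ to a sphere. By \eqref{eq:lef}, each non-trivial element of $\bZ_m$ has exactly two invariant cells, which must be those of a generator. One of them is the face corresponding to $\partial_0Q$. So the action on the $Q_i$ is free, except possibly for one invariant component $Q_*$ when $m\geq2$.

Choose $q$ with $\eta(q)=1$. If $Q_*$ exists, redefine $q$ on it by cutting off a drift in a collar of $\partial_0Q_*$ and using the identity beyond the collar. Then $q$ commutes with $L_*:=B(Q_*)$. If $Q_*$ does not exist, put $L_*=1$. Let $Q_1,\dots,Q_s$ represent the free orbits, and put $L_0=\prod_{i\le s}B(Q_i)$ and $L_j=q^jL_0q^{-j}$. Then
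\[
\ker\eta=L_*\times L_0\times\dots\times L_{m-1},\qquad q^m=\tau\,\ell_*\ell_0\cdots\ell_{m-1},
\]
where $\ell_j\in L_j$, and $\ell_*\in L_*$ is represented in $\Delta(f)$. Since $q$ commutes with $\tau^{-1}q^m$, we have $q\ell_jq^{-1}=\ell_{j+1}$. Hence $g=\ell_0^{-1}q$ satisfies $g^m=\tau\ell_*$.

Thus $g$ commutes with $L_*$ and permutes the $L_j$ cyclically, and $g^m$ commutes with every $L_j$. It follows that $B(Q)\cong L_*\times(L_0\wr_m\bZ)$. The $\Delta$-subgroup of $B(Q)$ is generated by $g^m$ and the $\Delta$-subgroups of the $B(Q_i)$. Therefore
\begin{equation}\label{eq:wreath}
\mathbf b(Q)\cong\mathbf b(Q_*)\times\Bigl(\bigl(\textstyle\prod_{i\le s}\mathbf b(Q_i)\bigr)\wr\mathbf z_m\Bigr),
\end{equation}
where the first factor is omitted if $Q_*$ does not exist. This completes the induction.

For an annulus we also have $\mathbf b'(f|_Q,\partial Q)\cong\mathbf b(Q)$. The natural map is onto: we can make $h$ fixed near the second boundary circle, and then correct it by twists along that circle, which are trivial in $B(Q)$. It is injective for the following reason. If $h\in\St'(f|_Q,\partial Q)$ has a drift trivial on $\partial_0Q$, then the number of its turns along the second circle is, up to sign, the class of $h$ in $\pi_0\Df(Q,\partial Q)\cong\bZ$, which is zero.

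\medskip\noindent\textbf{Surfaces of negative Euler characteristic.}
Cut $M$ along those boundary circles of atoms which bound no disk. Each part arises from one atom or trivial piece by attaching disks, and no part is a disk. So each part is either an annulus or a surface $\hat N$ with $\chi(\hat N)<0$ arising from an atom $N$. Let $\mathcal N$ be the union of the latter atoms. The components $Q$ of $\overline{M\setminus\mathcal N}$ are disks and annuli.

Let $h\in\St'(f,V)$. It permutes the disjoint incompressible subsurfaces $\hat N$. A non-peripheral loop of $\hat N$ cannot be homotoped off $\hat N$, and $\pi_1\hat N$ is its own normalizer in $\pi_1M$. Hence $h(\hat N)=\hat N$, and $h|_{\hat N}$ is homotopic to the identity. Its Lefschetz number is $\chi(\hat N)<0$, so $h|_N\in\St_0(N)$ by \eqref{eq:lef}. By Corollary~\ref{cor:crit}(2) we can make $h$ fixed near $\mathcal N\cup V$. The canonical drift of the identity is trivial, so $\pi_0\St(f,\mathcal N\cup V)\to\pi_0\St(f,V)$ is injective by Corollary~\ref{cor:crit}(1).

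Consider the annuli $Q$ with $\partial Q\subset\mathcal N\cup V$. Their cores are non-contractible, pairwise non-isotopic, and not parallel to $\partial M\setminus V$. So the twists along them freely generate an abelian subgroup of $\pi_0\Df(M,V)$, see \cite[Lemma 3.17]{FM}. For every other $Q$ the group $\Df(Q,Q\cap(\mathcal N\cup V))$ is connected. Hence a map fixed near $\mathcal N\cup V$ lies in $\Df_{\id}(M,V)$ exactly when its restriction to each $Q$ is isotopic to the identity relative to $Q\cap(\mathcal N\cup V)$. We conclude that
\begin{equation}\label{eq:product}
\mathbf b'(f,V)\cong\prod_Q\mathbf b'\bigl(f|_Q,\,Q\cap(\mathcal N\cup V)\bigr)\cong\prod_Q\mathbf b(Q).
\end{equation}
This proves (3), and (2) for orientable $M$.

\medskip\noindent\textbf{The full stabilizer.}
Let $\varnothing\ne V\subset\partial M$. By (D3), the subgroup $\Delta(f)\cap\St(f,V)$ has finite index in $\St(f,V)$. For $h$ in this subgroup, take the canonical drifts on the atoms and the trivial drift on $V$. On a trivial annulus with a prescribed drift at both ends, the two extensions differ by an integer. Canonical drifts are tracks of isotopies, by Theorem~\ref{th:atom}, so they are compatible with composition. These integers therefore define a homomorphism to some $\bZ^n$. Its kernel is $\St_{\id}(f,V)$ by Corollary~\ref{cor:crit}(1). This proves (1) for orientable $M$ and $V\neq\varnothing$.

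\medskip\noindent\textbf{The remaining cases.}
Let $M$ be non-orientable, with $V\ne\varnothing$ or $\chi(M)<0$. As in \cite{MM26}, pass to the oriented double cover $\tilde M$ with deck involution $\xi$. Choose $\omega$ with $\xi^*\omega=-\omega$. Orientation preserving lifts give a homomorphism $\pi_0\St(f,V)\to\pi_0\St(\tilde f,\tilde V)$, which takes $\pi_0\St'$ into $\pi_0\St'$.

Suppose that the lift $\tilde h$ lies in $\St_{\id}(\tilde f,\tilde V)$. Either $\tilde V\ne\varnothing$ or there is an atom. So by (D1) the admissible drift trivial on $\tilde V$ is unique, and hence $\xi$-invariant. Then $W$ is $\xi$-invariant, since $\alpha$ and $F$ both change sign. The isotopy of Corollary~\ref{cor:crit} therefore descends to $M$, and the homomorphism is injective. The properties in (1) and (2) pass to subgroups.

Finally, let $M$ be arbitrary and $V=\varnothing$. Choose a regular leaf $\Gamma$. The maps preserving $\Gamma$ with its direction form a subgroup of finite index in $\St(f)$. Each of them can be deformed, inside an annulus around $\Gamma$, to a map fixed on $\Gamma$. So the image of $\pi_0\St(f,\Gamma)$ has finite index in $\pi_0\St(f)$, which gives (1). \qed

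\section{Proof of Theorem~\ref{th:flat}}

An isotopy cannot carry points across arbitrarily many sharp oscillations of the level curves. We construct a foliation and two diffeomorphisms such that every non-trivial word in them does this. As in the Anosov--Katok method, the diffeomorphisms are conjugates of simple maps by large changes of coordinates.

\medskip\noindent\textbf{Shrinkable fields.}
Let $\mathcal G$ be the group of compactly supported diffeomorphisms of $(0,1)$. Call a compactly supported vector field $\zeta$ on $(0,1)$ \emph{shrinkable} if $\psi_*\zeta=\zeta/2$ for some $\psi\in\mathcal G$.

Such a field with $\zeta(1/2)\neq0$ exists. Identify $\bR$ with $(1/4,3/4)$ so that, for large $|t|$, the distance from the image of $t$ to the nearest end point is $1/\log\log|t|$. Then $\partial_t$ and $t\partial_t$ are flat at the end points, and the flow of the second field rescales the first.

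The group $\mathcal G$ is simple, by the theorem of Epstein and Thurston \cite[Chapter 2]{Ba}. The set of shrinkable fields is invariant under $\mathcal G$ and under multiplication by scalars. Hence every element of $\mathcal G$ is a product of time one maps of shrinkable fields.

Fix $k$. We consider families, depending on a parameter $s\to\infty$, of diffeomorphisms $\Phi(x,y)=(x,\Phi_x(y))$ of the square $(0,1)^2$. A family is \emph{tame} if
\[
\Phi_x=\exp(u_1(x)\zeta_1)\circ\dots\circ\exp(u_r(x)\zeta_r),
\]
where the $\zeta_i$ belong to a finite set of shrinkable fields independent of $s$, the $u_i$ have compact support, $r\le(\log s)^C$, and $\|u_i\|_{C^k}\le s^C$. The \emph{leaves} of $\Phi$ are the images of the horizontal lines, and $\Gamma$ is the image of the line $y=1/2$. An arc \emph{oscillates $n$ times} if its slope passes $n$ times from $\ge1$ to $\le-1$.

\begin{lemma}\label{lm:tower}
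For all $n,d,e\geq0$ there are a tame family $\Phi$, compactly supported diffeomorphisms $g_1,\dots,g_d$ of the square, and open arcs $J_0\subset\dots\subset J_d=\Gamma$, with the following properties for large $s$.
\begin{enumerate}
\item Each $g_i$ preserves every leaf, and $\|g_i-\id\|_{C^k}=O(s^{-e})$.
\item The arc $J_0$ oscillates $n$ times.
\item The map $g_i|_\Gamma$ is supported in $J_i$, and the arcs $g_i^j(J_{i-1})$, $j\in\bZ$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=0$ take $\Phi_x=\exp(u(x)\zeta)$ with a suitable fixed $u$.

For the inductive step put $\delta=s^{-e-1}$. Take the objects for $d-1$ with the exponent $e+k(e+1)$, and compress them horizontally into the strip over $I_0=[1/2,1/2+\delta]$. This gives $g_1,\dots,g_{d-1}$ with the required bounds, the arcs $J_0,\dots,J_{d-1}$, and $\Phi_x$ for $x\in I_0$. We shall extend $\Phi_x$ to a tame family, equal to $\id$ for $x\notin[1/4,3/4]$, such that
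\begin{equation}\label{eq:step}
\Phi_{x+\delta}\circ\Phi_x^{-1}=\id+O(s^{-e})\quad\text{in $C^k$, jointly in $x$ and $y$.}
\end{equation}

Choose intervals $I_0\subset I_1\subset\dots\subset I_r\subset[1/3,2/3]$ that are unions of translates of $I_0$ by multiples of $\delta$. The end points of $I_1,\dots,I_r$ should be at distance at least $1/(Cr)$ from each other and from $I_0$. Let $\tilde u_i$ be the $\delta$-periodic repetition of the compressed $u_i$ on $I_i$, and zero elsewhere. Then $\|\tilde u_i\|_{C^k}\le s^{C}$. Fix $\psi_i$ with $(\psi_i)_*\zeta_i=\zeta_i/2$, depending only on $\zeta_i$. Choose $m=O(\log s)$ with $2^{-m}\|\tilde u_i\|_{C^k}\le s^{-e}$ for all $i$.

Write $\psi_i^m=\exp\zeta_b'\circ\dots\circ\exp\zeta_1'$, with $b=O(\log s)$ shrinkable fields from a fixed finite set. Near each end point of $I_i$ put
\[
\Psi_x=\exp(v_b(x)\zeta_b')\circ\dots\circ\exp(v_1(x)\zeta_1').
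\]
Here the $v_j$ are bump functions, $v_b=1$ near the end point, and $v_j=1$ near the support of $v_{j+1}$. The supports belonging to different end points are disjoint and miss $I_0$. Elsewhere put $\Psi_x=\id$. There are $O(r\log s)$ bump functions in all. So their transition intervals, and the gaps between these, can have length at least $(\log s)^{-C}\gg\delta$, with $\|v_j\|_{C^{k+1}}$ bounded by a power of $\log s$. Define the tame family
\[
\Phi_x=\Psi_x\circ\exp(\tilde u_1(x)\zeta_1)\circ\dots\circ\exp(\tilde u_r(x)\zeta_r).
\]

Within $2\delta$ of an end point of $I_i$ we have $\Psi=\psi_i^m$, the functions $\tilde u_j$ with $j<i$ vanish, and those with $j>i$ are periodic. There
\[
\Phi_{x+\delta}\circ\Phi_x^{-1}=\exp\bigl(2^{-m}(\tilde u_i(x+\delta)-\tilde u_i(x))\,\zeta_i\bigr).
\]
Elsewhere $\Phi_{x+\delta}\circ\Phi_x^{-1}=\Psi_{x+\delta}\circ\Psi_x^{-1}$. Locally this is either $\id$ or $\exp((v_j(x+\delta)-v_j(x))\zeta_j')$ for a single $j$. This proves \eqref{eq:step}.

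Let $\beta$ be a fixed bump function on $(0,1)$ equal to $1$ on $[1/8,7/8]$ and on the supports of all the fields used. Put $t(x,y)=(x+\delta\beta(x)\beta(y),y)$ and $g_d=\Phi\circ t\circ\Phi^{-1}$. Locally $g_d$ is either $t$ or the map $(x,y)\mapsto(x+\delta,\Phi_{x+\delta}\Phi_x^{-1}(y))$. So (1) follows from \eqref{eq:step}. Property (3) holds because $J_{d-1}$ lies over $I_0$. Property (2) persists because compression increases slopes.
\end{proof}

The next argument is modelled on one of M.~Ab\'ert \cite{Ab}.

\begin{lemma}\label{lm:word}
Let $w$ be a reduced word of length $d$ in two letters and their inverses, and $w_j$ its final subword of length $j$. There are words $a,b$ in $g_1,\dots,g_d$, of length bounded in terms of $d$, such that the arcs $w_j(a,b)J_0$, $0\le j\le d$, are pairwise disjoint.
\end{lemma}

\begin{proof}
By (3), two images of $J_i$ under the group generated by $g_1,\dots,g_d$ are equal or disjoint. The case $d=0$ is trivial. By induction choose words $a,b$ in $g_2,\dots,g_d$ for which the arcs $w_jJ_1$, $j<d$, are disjoint.

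Write $w=cw_{d-1}$. Change the value of the letter $c$ to $c\,w_{d-1}g_1^{i}w_{d-1}^{-1}$, where $i\in\{0,1\}$. On $\Gamma$ the added factor is supported in $w_{d-1}J_1$. Since $w$ is reduced, the maps $w_j|_{J_1}$ with $j<d$ do not change, while $w|_{J_1}$ is replaced by $w\circ g_1^i$. The arc $wJ_1$ meets at most one of the earlier arcs $w_jJ_1$. So one of the two values of $i$ works.
\end{proof}

\noindent\textbf{Construction of $f$.}
List the non-trivial reduced words as $w^{(1)},w^{(2)},\dots$, so that each occurs infinitely often. Choose disjoint round annuli $A_n\subset\operatorname{Int}D^2$ shrinking to the center. In the conformal coordinates $(\phi,\log r)$ choose two small disjoint squares in $A_n$ that differ by a rotation.

Apply the two lemmas to $w^{(n)}$, with $k=n$, $e=1$ and $n$ oscillations. Place $\Phi$ in both squares. Place $a,b$ in the first square only, and call them $a_n,b_n$. Taking $s$ large, we may assume that $a_n$ and $b_n$ are $2^{-n}$-close to the identity in $C^n(D^2)$. Then $a=\prod a_n$, $b=\prod b_n$ and all their partial products are diffeomorphisms of $D^2$.

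The maps $\Phi$ combine to a homeomorphism of $D^2$ which is a diffeomorphism off the center. Put $u=|\Phi^{-1}|^2$. Take smooth functions $\varphi_j$ with $\varphi_j(t)=0$ for $t\le1/j$ and $\varphi_j'(t)>0$ for $t>1/j$. For rapidly decreasing $\eps_j>0$ the function $f=\sum_j\eps_j\,\varphi_j\circ u$ is smooth. It satisfies (B), and the center is its only critical point. The maps $a,b$ and their partial products belong to $\St(f,\partial D^2)$, which equals $\St'(f,\partial D^2)$ by \cite{Sm}.

Let $h_t$ be a path in this group starting at the identity. The direction of $Dh_t(p)v$ is uniformly continuous in $(t,p,v)$ for unit vectors $v$. If $v$ is tangent to the leaf at $p$, this is the direction of the leaf at $h_t(p)$. Hence the number of oscillations crossed by the track $h_t(p)$ is bounded independently of $p$.

Now let $w$ be a non-trivial word, and let $n$ be such that $w^{(n)}=w$. The map $w(a,b)$ moves the arc $J_0\subset A_n$ off itself. So it moves one end point $p$ of $J_0$ across $J_0$, within the first square. Of the two arcs of the closed leaf joining $p$ to its image, one contains $J_0$ and the other crosses the second square. Both oscillate $n$ times. Since $n$ can be arbitrarily large, $w(a,b)\notin\St_{\id}(f,\partial D^2)$. Thus $a$ and $b$ freely generate a subgroup of $\pi_0\St'(f,\partial D^2)$.

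Finally, let $I$ be the infinite set of those $n$ for which $w^{(n)}$ is the letter $a$. By the same argument, the maps $\prod_{n\in E}a_n$ and $\prod_{n\in E'}a_n$ lie in different path components whenever $E,E'\subset I$ have infinite symmetric difference. So the group is uncountable. \qed

\end{document}
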